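\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[]{The structure of iterated Moishezon manifolds and of simple Kummer manifolds.}
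\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Some notation and terminology.}

We follow the conventions of \cite{Ca26}. The class $\cC$ consists of the irreducible compact complex spaces bimeromorphic to a K\"ahler manifold. A property holds at the `general' (resp. `generic') point if it fails only on countably (resp. finitely) many strict subvarieties. The algebraic dimension of $X$ is $a(X)$. A compact manifold $F$ is `prehomogeneous' if $\Aut^0(F)$ has an open orbit.

A space $X\in\cC$ is `iterated Moishezon' if it is joined to a point by a chain of dominant meromorphic maps with Moishezon general fibres. It is `simple' if $\dim X\geq2$ and no strict subvariety of positive dimension passes through its general point. It is `Kummer' if it is bimeromorphic to a finite quotient of a torus. A manifold in $\cC$ is `irreducible bimeromorphically symplectic' if $H^{2,0}$ is spanned by one generically nondegenerate form $\sigma$. It is `exactly' so if the powers of $\sigma$ span all its holomorphic forms.

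Tori are given an origin whenever this is convenient. For a line bundle $L$ on a torus $T$, we write $\phi_L:T\to\Pic^0(T)$ for the homomorphism $x\mapsto t_x^*L\otimes L^{-1}$, and $K(L)$ for the identity component of its kernel. Thus $c_1(L)$ is degenerate if and only if $K(L)\neq0$. A vector bundle is `unipotent' if it is an iterated extension of trivial line bundles, and `acyclic' if all its cohomology vanishes. A `torus fibration' is a fibration whose generic fibres are tori.

\section{Introduction: The pieces of the bimeromorphic classification.}

The classification scheme of Campana and Fujiki, presented in \cite{Ca26}, fibres any $X\in\cC$ over an iterated Moishezon manifold, with general fibres of algebraic dimension zero. These fibres are in turn analysed by means of simple manifolds. We determine here the shape of the iterated Moishezon part, and of the simple manifolds which are Kummer.

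$\bullet$ Let $X$ be iterated Moishezon, and let $F$ be the general fibre of its algebraic reduction. Fujiki showed that the Albanese map $F\to T$ is onto, with unirational prehomogeneous fibres (\cite{F83}). When $F$ is Moishezon, it is itself prehomogeneous (\cite{Ca85}, \cite{F83}). Campana asks whether this remains true in general (\cite{Ca26}, \S8). Our main result describes $F$ and identifies the obstruction.

\begin{theorem}\label{t main}
Let $X$ be an iterated Moishezon compact K\"ahler manifold, with holomorphic algebraic reduction $X\to A$. Let $F$ be the general fibre, and $F\to T$ its Albanese map. Then:

1. The group $G:=\Aut^0(F/T)$ is commutative, isomorphic to $(\C^*)^r\times\C^s$. The manifold $F$ is a $G$-equivariant compactification of a principal $G$-bundle $P\to T$.

In particular, the fibres of $F\to T$ are rational, and $F$ has a Zariski open subset with universal cover $\C^{\dim F}$.

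2. Let $L_\chi$ be the line bundle on $T$ associated with $P$ and a character $\chi$ of $G$. Then $F$ is prehomogeneous if and only if $c_1(L_\chi)=0$ for every $\chi$.

3. For every $\chi\neq1$, the class $c_1(L_\chi)$ is degenerate.
\end{theorem}

Every iterated Moishezon space has a model to which this applies. However long the chain of Moishezon fibrations, the linear part of $F$ thus reduces to a single commutative group. The obstruction in Claim 2 does occur, and is arbitrary up to pull-back:

\begin{theorem}\label{t ex}
1. Let $T\neq0$ be an iterated Moishezon torus, and let $c_1,\dots,c_r\in NS(T)$. There is an $X$ as in Theorem \ref{t main}, with $G=(\C^*)^r$, such that the Albanese torus of $F$ maps onto $T$, and the $r$ Chern classes of $P$ are the pull-backs of the $c_j$.

2. There is such an $X$ of dimension $4$ for which $F$ is not prehomogeneous. There is one of dimension $5$ for which $F$ is not even bimeromorphic to a prehomogeneous manifold.

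3. The dimensions $4$ and $5$ are the smallest possible.
\end{theorem}

The answer to Campana's question is therefore negative.

$\bullet$ It is now known that a simple manifold is Kummer or irreducible bimeromorphically symplectic, as conjectured in \cite{Ca26}. This follows from the existence of good minimal models (\cite{OAI}, \cite{HW}), together with \cite{O} and \cite{BGL}. Campana also asks which groups occur in the Kummer case, and whether the two cases overlap in dimension at least $4$. He excludes an overlap for abelian groups (\cite{Ca26}, \S6).

\begin{theorem}\label{t kummer}
Let $n\geq2$, and let $G$ be a finite group.

1. $G$ acts faithfully and without nonzero translations on a simple torus $T$ of dimension $n$ if and only if it is a multiplicative subgroup of a division $\Q$-algebra $D$, spanned by $G$, such that $\dim_\Q D$ divides $2n$, and $\dim_\Q D<2n$ when $D$ is commutative.

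2. If $n$ is odd, these groups are the cyclic groups of order $m$, where $\varphi(m)$ is a proper divisor of $2n$.

3. If $n\geq3$, no such $T/G$ is irreducible bimeromorphically symplectic.
\end{theorem}

The finite subgroups of division algebras were listed by Amitsur (\cite{Am}).

\begin{corollary}\label{c simple}
A simple manifold $X\in\cC$ of dimension $n\geq3$ has exactly one of the following two properties: it is Kummer, or it is irreducible bimeromorphically symplectic. In the second case it is exactly irreducible. If $n$ is odd, $X$ is bimeromorphic to a cyclic quotient of a simple torus.
\end{corollary}

Of the four questions listed in \cite{Ca26}, \S10, this answers the first two, and the third for simple manifolds. The fourth, on the finiteness of the maximal subvarieties of a simple manifold, appears to be much deeper. We do not settle it.

The proof of Theorem \ref{t main} rests on the absence of subvarieties transversal to the relative Albanese torus. This forces every vector bundle defined in the family to split, on the general fibre and after an isogeny, into unipotent bundles twisted by line bundles (\S\ref{s tight}). The passage from there to a commutative group (\S\ref{s main}) adapts the classical description of homogeneous bundles on tori (\cite{Ma}, \cite{Br}).

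\section{Fibrations without transversal subvarieties.}\label{s tight}

We use relative algebraic reductions and relative Albanese maps in $\cC$. We also use the stability of iterated Moishezon spaces under taking subvarieties and images (\cite{Ca81}, \cite{Ca85}; see \cite{Ca26}, \S8). The algebraic reduction of a torus is its largest quotient abelian variety, and every divisor comes from this quotient. Four further known results are needed.

\medskip

(A) (\cite{Ca85}, \S\S9--10; \cite{F83}.) Let $V\to W$ be a holomorphic fibration between manifolds in $\cC$, with Moishezon general fibres and $a(V)=a(W)$. Then the general fibres are prehomogeneous.

(B) (\cite{F83}.) The algebraic reduction $X\to A$ of an iterated Moishezon manifold factorises as $X\dashrightarrow\cT\to A$, where $\cT\to A$ is a torus fibration and the first map is a fibration with unirational general fibres.

(C) (\cite{CH}.) A holomorphic fibration $u$ between compact K\"ahler manifolds is a projective morphism if $u^*$ is bijective on holomorphic $2$-forms. This holds if the general fibres are unirational.

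(D) (GAGA.) Let $V\to A$ be a fibration with $A$ projective and $a(V)=\dim A$. For any line bundle $\cL$ on $V$, one has $h^0(V_a,\cL)\leq1$ for generic $a$.

\medskip

A meromorphic map over $A$ from a manifold to a torus fibration is holomorphic over a dense Zariski open subset of $A$. We resolve such maps without changing the generic fibres over $A$.

\begin{definition}
Let $V\in\cC$ map holomorphically onto a projective variety $A$. A subvariety of $V$ is `transversal' if it maps onto $A$. We say that $V$ is `tight' over $A$ if $V$ is its only transversal subvariety.
\end{definition}

\begin{remark}\label{r tight}
Let $V$ be tight. Every strict analytic subset of $V$ misses the generic fibre $V_a$. So any modification of $V$ is tight and has the same generic fibres, and any meromorphic image of $V$ over $A$ is tight. Tightness is unchanged when $A$ is replaced by its Stein factorisation. Finally $a(V)=\dim A$, since a projective variety of larger dimension over $A$ has transversal ample divisors.
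\end{remark}

The second claim of the next lemma is essentially known (see \cite{Ca26}, \S8). We prove it in the form required here.

\begin{lemma}\label{l torus}
Let $\cT\to A$ be a torus fibration, with $A$ projective, $\cT$ smooth and iterated Moishezon, and $a(\cT)=\dim A$.

1. If $\dim\cT>\dim A$, there is a fibration $\cT\dashrightarrow\cT'$ over $A$, with $\cT'$ satisfying the same hypotheses, whose general fibres are abelian varieties of positive dimension.

2. $\cT$ is tight.
\end{lemma}

\begin{proof}
Claim 1. Iterate the relative algebraic reduction, starting from $\cT\to A$. On the general fibre $T$, each step is the quotient by a subtorus. These subtori decrease strictly to $0$, since $T$ is iterated Moishezon. The last nonzero one is an abelian variety. Stop at that step, and replace the target by its relative Albanese torus, which is bimeromorphic to it.

Claim 2. We use induction on $\dim\cT$. Let $V\subsetneq\cT$ be transversal. If $V$ is a divisor, the theorem of the square gives $h^0(T,2V|_T)\geq2$, contradicting (D). So $V$ has codimension at least $2$.

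Since $\cT'$ is tight, $V$ maps onto $\cT'$. Blow up $V$ and resolve. The general fibre over $\cT'$ becomes a smooth modification $\widetilde B\to B$ of an abelian variety, which is not an isomorphism. By (A), $\widetilde B$ is prehomogeneous. So $\Aut^0(\widetilde B)$ acts transitively on $B$. But it preserves the nonempty strict subset of $B$ over which $\widetilde B\to B$ is not an isomorphism. This is absurd.
\end{proof}

The converse holds too:

\begin{lemma}\label{l converse}
Let $V\to A$ be a tight fibration, with $V$ smooth and iterated Moishezon. Then it is a torus fibration.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. By Remark \ref{r tight}, $V\to A$ is the algebraic reduction. Let $u:V\to\cT$ be given by (B). We may assume that $V$ and $\cT$ are K\"ahler manifolds and that $u$ is holomorphic. Then $u$ is projective by (C). If $u$ is bimeromorphic, we are done by Remark \ref{r tight}. Assume that it is not.

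Then $\dim\cT>\dim A$, since otherwise $V$ would be projective. Take $\cT\to\cT'$ as in Lemma \ref{l torus}, and let $h:V\to\cT'$ be the composite. Its general fibre $W$ is projective, hence prehomogeneous by (A). So the map $h^*h_*T_{V/\cT'}\to T_{V/\cT'}$ is generically onto. By tightness it is onto along $W$, and $W$ is homogeneous.

By \cite{BR}, $W=B\times Q$, with $B$ an abelian variety and $Q$ rational homogeneous. Both factors have positive dimension, because $W$ maps onto a nonzero abelian variety with unirational fibres of positive dimension. The system $|-K_W|$ defines the projection onto $Q$.

Let $V'$ be a smooth model of the image of $V$ in $\PP(h_*K_V^{-1})$. It is tight and iterated Moishezon, and $\dim V'<\dim V$. So its generic fibres over $A$ are tori. But they are covered by copies of $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{l line}
Let $V\to A$ be a tight torus fibration, with $V$ smooth, and let $\cL$ be a line bundle on $V$. Let $L$ be its restriction to the generic fibre $T$. If $L$ is not trivial, then $L|_{K(L)}$ is not trivial, and $L$ is acyclic.
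\end{lemma}

\begin{proof}
Let $r_x(y)=2x-y$ be the reflection of $T$ in the point $x$. Its graph $\{y+z=2x\}\subset T^3$ is isolated among the cycles containing the small diagonal. The components of the relative cycle space are compact, so the reflections define a meromorphic map $r:V\times_AV\dashrightarrow V$ on the main component.

Put $N_x:=r_x^*L\otimes L^{-1}\in\Pic^0(T)$, and $d:=\dim T$. The bundle $N_x$ is trivial if and only if $H^d(T,N_x)\neq0$. Over a dense Zariski open subset of $A$, the set $S$ of such points $x$ is therefore the support of
$$R^dpr_{1*}(r^*\cL\otimes pr_2^*\cL^{-1}).$$
This sheaf, computed on a resolution of $r$, is coherent on $V$. By tightness, $S\cap T$ is either empty or all of $T$. Moreover:
$$N_x=N_0\otimes\phi_L(-2x).$$

Assume that $L$ is trivial on $K:=K(L)$. Then $L$ is the pull-back of a nondegenerate line bundle $\bar L$ on $T/K$ (\cite{BL}, \S3.3). Since $\phi_{\bar L}$ is onto, the same formula on $T/K$ shows that $S\cap T\neq\emptyset$. So $S\cap T=T$, whence $\phi_L=0$ and $K=T$. Thus $L$ is trivial.

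If $L$ is not trivial, it therefore restricts to a nontrivial element of $\Pic^0$ on every fibre of $T\to T/K$. All its direct images on $T/K$ vanish, so $L$ is acyclic.
\end{proof}

\begin{proposition}\label{p split}
Let $\cT\to A$ be as in Lemma \ref{l torus}, and let $\cE$ be a coherent sheaf on $\cT$. There exist a finite cover $A'\to A$, a tight torus fibration $V\to A'$, a generically finite map $p$ from $V$ onto $\cT$ over $A$, and line bundles $\cL_i$ on $V$, with the following property. On the generic fibre $T'$ of $V\to A'$, the bundle $p^*\cE$ is a direct sum of bundles $L_i\otimes U_i$, with $L_i:=\cL_i|_{T'}$ and $U_i$ unipotent.
\end{proposition}

\begin{proof}
By tightness we may modify $\cT$, divide by torsion, and assume that $\cE$ is locally free. Its bundle of complete flags is iterated Moishezon. Choose in it a transversal subvariety of minimal dimension. This subvariety is tight. Let $V$ be a resolution of it, and $V\to A'$ the Stein factorisation.

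By Lemma \ref{l converse}, $V\to A'$ is a torus fibration. The projection $p:V\to\cT$ is onto, since $\cT$ is tight. Let the $\cL_i$ be the graded pieces of the tautological flag of $p^*\cE$. Lemma \ref{l line} gives $\mathrm{Ext}^1(L_i,L_j)=0$ whenever $L_i\not\cong L_j$. Grouping the isomorphic pieces yields the decomposition.

Let $N$ be a connected component of a fibre of $p:T'\to T$. It is a torus embedded in a flag manifold, so some product of powers of the $L_i$ is ample on it. But $p^*\cE$ is trivial on $N$, hence so are its summands $L_i\otimes U_i$. Thus $c_1(L_i|_N)=0$ for all $i$, and $N$ is a point.
\end{proof}

\section{The commutative structure group.}\label{s main}

\begin{proof}(of Theorem \ref{t main})
Let $u:X\to\cT$ be given by (B). By Lemma \ref{l torus}, $\cT$ is tight. Without changing $F$, we may thus assume that $\cT$ is a K\"ahler manifold and that $u$ is holomorphic. By (C), there is a $u$-very ample line bundle $\mathcal M$. For $d$ large, put:
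$$\cE:=u_*\mathcal M,\qquad \mathcal I:=\ker(\mathrm{Sym}^d\cE\to u_*\mathcal M^d).$$
Outside a strict analytic subset of $\cT$, the map $u$ is smooth, $\cE$ is locally free, and $\mathcal I$ is a subbundle of $\mathrm{Sym}^d\cE$ which cuts out $X$ in $\PP(\cE)$. By tightness, this holds over the whole of the generic fibre $T$.

Apply Proposition \ref{p split} to $\cE\oplus\mathcal I$. Take a general fibre $T'$, with its isogeny $p:T'\to T$, and put $F':=F\times_TT'$. Let $\Lambda\subset\Pic(T')$ be the group generated by the $L_i$. It is countable, so Lemma \ref{l line} applies to all its elements at once. In particular, its nontrivial elements are acyclic.

Let $P_1\to T'$ be the principal bundle with group $\Hom(\Lambda,\C^*)$ whose associated line bundles are the elements of $\Lambda$. Let
$$P_2:=H_1(T',\C)/H_1(T',\Z)\to T'.$$
This is a principal bundle under the vector group $N:=\ker(H_1(T',\C)\to\Lie T')$. Put $\mathbf P:=P_1\times_{T'}P_2$ and $\mathbf G:=\Hom(\Lambda,\C^*)\times N$. For a finite-dimensional algebraic representation $W$ of $\mathbf G$, we denote by $\mathbf P(W)$ the associated vector bundle.

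\medskip

Step 1: $H^0(T',\mathbf P(W))=W^{\mathbf G}$.

Split $W$ according to the characters of $\Hom(\Lambda,\C^*)$. A nontrivial character contributes an iterated extension of an acyclic line bundle, hence no sections. For the trivial character, a section is a holomorphic map from $P_2\cong(\C^*)^{2\dim T'}$ to $W$, which is polynomial of bounded degree along the orbits of $N$. Its Laurent expansion thus involves only characters $e^{2\pi i\ell}$ with $\ell$ integral and $\ell|_N=0$. Such an $\ell$ is real, so it vanishes on $N+\bar N=H_1(T',\C)$. The map is therefore constant.

\medskip

Step 2: $F'=\mathbf P\times^{\mathbf G}R$, for a projective manifold $R$ on which $\mathbf G$ acts algebraically.

A unipotent bundle on $T'$ is flat with unipotent monodromy (\cite{Ma}; \cite{Si}, \S3). Write the monodromy as $\exp\circ\nu$, with $\nu$ additive and with commuting nilpotent values. Extend $\nu$ linearly to $H_1(T',\C)$. Then $\exp\circ\nu$ trivialises the bundle on $P_2$, and shows that it is associated with an algebraic representation of $N$.

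So $p^*(\cE\oplus\mathcal I)|_{T'}$ is of the form $\mathbf P(W)$. By Step 1, every morphism between associated bundles comes from a morphism of representations. Apply this to the projectors, and to the inclusion of $\mathcal I$ in $\mathrm{Sym}^d\cE$. We get $p^*\cE=\mathbf P(E_0)$ and $p^*\mathcal I=\mathbf P(I_0)$ on $T'$, with $I_0\subset\mathrm{Sym}^dE_0$ a subrepresentation. Take for $R$ the zero set of $I_0$ in $\PP(E_0)$.

\medskip

Step 3: $\mathbf G$ has a dense orbit in $R$.

Otherwise Rosenlicht's theorem gives a nonconstant invariant rational function $f$ on $R$. For $k$ large, the sections $s$ of $\cO_R(k)$ such that $fs$ is regular form a nonzero representation of the commutative group $\mathbf G$. Choose an eigenvector $s$. Then $s$ and $fs$ are independent and have the same weight. So $h^0(F',\mathcal M^k\otimes L)\geq2$ for some $L\in\Lambda$.

On the other hand, $F'$ is the general fibre over $A'$ of the main component of $X\times_\cT V$. This component is generically finite over $X$, so its algebraic dimension is $\dim A$. Applying (D) to the countably many products of powers of $\mathcal M$ and of the $\cL_i$, we get a contradiction.

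\medskip

Let $G$ be the quotient of $\mathbf G$ which acts faithfully on $R$. Being commutative, $G$ acts freely on the dense orbit. It is thus connected, and isomorphic to $(\C^*)^r\times\C^s$. It also acts on $F'$, in which the dense orbits of the fibres form a Zariski open principal $G$-bundle $P'\to T'$.

By construction, $\chi\mapsto L'_\chi$ embeds the character group of $G$ in $\Lambda$. Similarly, $P'$ defines a linear map from the additive characters of $G$ to $H^1(T',\cO)$. It is injective by Step 1.

Step 1 also shows that the vertical vector fields on $F'$ are the $G$-invariant vector fields on $R$. Such a field is determined by its value at one point of the dense orbit, so these fields form $\Lie G$. Hence $G=\Aut^0(F'/T')$.

\medskip

Step 4: descent to $F$.

Let $\gamma$ be an automorphism of $F'$ covering a translation $t$ of $T'$. It normalises $G$ and preserves $P'$. The induced automorphism $\alpha$ of $G$ is algebraic, because the fibres are projective. We have:
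\begin{equation}\label{e twist}
t^*L'_\chi\cong L'_{\chi\circ\alpha},
\end{equation}
and the analogous relation holds for additive characters.

Take for $\gamma$ a deck transformation of $F'\to F$. Then $t$ has finite order, so $t^*L'_\chi\otimes (L'_\chi)^{-1}$ is torsion. The character group of $G$ is torsion-free, so $\chi\circ\alpha=\chi$. Translations act trivially on $H^1(T',\cO)$, so $\alpha$ also fixes the additive characters. Thus $\alpha=1$.

The action of $G$ and the bundle $P'$ therefore descend to $F$, and $G=\Aut^0(F/T)$. The bundle $P$ becomes trivial on the universal cover of $T$. This proves Claim 1.

\medskip

Claim 2. If all the $c_1(L_\chi)$ vanish, $P$ is flat, since every $\C$-bundle on $T$ is flat. The constant vector fields of $T$ then lift to $F$. Together with $\Lie G$, they span the tangent space at each point of $P$.

Conversely, if $F$ is prehomogeneous, so is its \'etale cover $F'$. Every translation of $T'$ then lifts to $\Aut^0(F')$. This connected group acts trivially on the character group of $G$. By (\ref{e twist}), each $L'_\chi=p^*L_\chi$ is translation invariant. So $c_1(L_\chi)=0$.

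\medskip

Claim 3. If $\chi\neq1$, then $L'_\chi$ is a nontrivial element of $\Lambda$. By Lemma \ref{l line} it is nontrivial on $K(L'_\chi)$, which is therefore not a point.
\end{proof}

\section{Realisation of the Chern classes.}\label{s ex}

The construction below is related to Campana's example built on the Poincar\'e bundle, recalled in \cite{Ca26}, \S7, where it serves a different purpose.

\begin{proof}(of Theorem \ref{t ex})
Claim 1. Let $E:=\C/\Z[i]$, and let $\langle\,,\rangle$ be the standard integral alternating form on $\C$. View the $c_j$ as alternating forms on $H:=H_1(T,\R)$. Consider the real vector space
$$\mathbf H:=\C\oplus H\oplus\C^r,$$
with coordinates $(a,h,b)$, its product lattice, and its product complex structure $J_0$. The integral alternating forms
$$\psi_j:=c_j(h,h')+\langle a,b'_j\rangle+\langle b_j,a'\rangle$$
are $J_0$-invariant.

Let $v:\C\to H$ be a real linear map. Define $w_j:H\to\C$ by $c_j(va,h)+\langle a,w_jh\rangle=0$, and put:
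$$\nu(a,h,b):=(0,va,(w_jh)_j).$$
Then $\psi_j(\nu x,x')+\psi_j(x,\nu x')=0$. So the $\psi_j$ are invariant under the complex structure $J:=e^\nu J_0e^{-\nu}$. Let $\mathbf T$ be the torus defined by $J$. It has a filtration by subtori with graded pieces $E^r$, $T$ and $E$. It is thus iterated Moishezon, and $\psi_j\in NS(\mathbf T)$.

The quotient $M:=\mathbf T/E^r$ is an extension of $E$ by $T$, in whose Lie algebra the graph of $v$ is a complex line. Suppose that $M/T_0$ is an abelian variety for some subtorus $T_0\subsetneq T$. By Poincar\'e reducibility, the map $\C\to H/\Lie T_0$ induced by $v$ is then the sum of a rational map and a complex linear one. This confines $v$ to countably many strict affine subspaces. Choose $v$ outside them. Then $M\to E$ is the algebraic reduction of $M$.

Let $K$ be the kernel of the algebraic reduction of $\mathbf T$. It is contained in $\{a=0\}$. The quotient of $M$ by the image of $K$ is an abelian variety, so $K$ maps onto $T$. The restriction of $\psi_j$ to $K$ is the pull-back of $c_j$.

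Choose line bundles $\cL_j$ on $\mathbf T$ of classes $\psi_j$. Twisting them by general elements of $\Pic^0(\mathbf T)$, we arrange that $\cL^k:=\bigotimes\cL_j^{k_j}$ is nontrivial on $K$ for every $0\neq k\in\Z^r$. No such $\cL^k$ then has a nonzero meromorphic section. Let $X$ be the fibre product over $\mathbf T$ of the $\PP(\cO\oplus\cL_j)$. It is K\"ahler and iterated Moishezon.

The equation of a prime divisor of $X$ is a polynomial in the fibre coordinates. The ratio of two nonzero coefficients would be a meromorphic section of some $\cL^k$, $k\neq0$. So the equation is a monomial. A meromorphic function on $X$ is therefore a monomial times a meromorphic section of some $\cL^k$, and must come from $\mathbf T$.

The algebraic reduction of $X$ is thus $X\to\mathbf T/K$. Its fibres have Albanese torus $K$. The group $G$ has dimension $r$ and contains $(\C^*)^r$, so $G=(\C^*)^r$. The Chern classes are the required ones.

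\medskip

Claim 2. Take $r=1$, so that $\dim X=\dim T+3$. If $T$ is an elliptic curve and $c_1\neq0$, then $F$ is not prehomogeneous, by Theorem \ref{t main}.2.

For the second example, put $\mathfrak o:=\Z[\varepsilon]/(\varepsilon^2)$ and $\tau:=i+\sqrt2\,\varepsilon$. Let
$$T:=(\mathfrak o\otimes\C)/(\mathfrak o+\tau\mathfrak o).$$
This is an extension of $E$ by $E$. A complement to $\varepsilon T$ would be a complex line containing $1+\alpha\varepsilon$ and $\tau+\beta\varepsilon$, for some $\alpha,\beta\in\Q(i)$. This would give $\sqrt2=i\alpha-\beta$. So $T$ is not projective. The coefficient of $\varepsilon$ in $\mathrm{Im}(\bar xy)$ is a nondegenerate class $c_1\in NS(T)$.

We get $F=\PP(\cO\oplus L)$ over $K$, with $c_1(L)$ the pull-back of this class. The kernel of the algebraic reduction of $K$ has nonzero image in $T$, so it does not lie in the radical of $c_1(L)$. Hence no nonzero multiple of $c_1(L)$ is the class of a divisor. As above, the two obvious sections are the only prime divisors of $F$ which dominate $K$.

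Assume that $F$ is bimeromorphic to a prehomogeneous manifold $F_1$. Then $\Aut^0(F_1)$ acts transitively on $K$, and the Albanese map $F_1\to K$ is a $\PP^1$-bundle. Exactly two prime divisors of $F_1$ dominate $K$, and both have degree one. They are preserved by $\Aut^0(F_1)$, so they are disjoint sections with translation invariant normal bundles. Thus $F_1=\PP(\cO\oplus L_1)$ with $c_1(L_1)=0$. The bimeromorphic map respects the pair of sections, and so gives a nonzero meromorphic section of $L\otimes L_1^{\pm1}$. This is a contradiction.

\medskip

Claim 3. Return to the notation of Theorem \ref{t main}, and assume that $F$ is not prehomogeneous. Some $c_1(L_\chi)$ is then nonzero and degenerate. So $\dim T\geq2$ and $\dim F\geq3$. Since $a(X)\geq1$, we get $\dim X\geq4$.

If $\dim X=4$, then $G=\C^*$ and $F=\PP(\cO\oplus L)$, where $c_1(L)$ comes from the elliptic curve $T/K(L)$. So $L$ differs by a divisor from some $L_0\in\Pic^0(T)$. Thus $F$ is bimeromorphic to the prehomogeneous manifold $\PP(\cO\oplus L_0)$.
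\end{proof}

\section{Simple Kummer manifolds.}\label{s kummer}

A torus of dimension at least $2$ is simple if and only if it is not projective and has no nontrivial subtorus. If $T/G$ is simple, so is $T$. Dividing $T$ by the translations contained in $G$, we may assume that $G$ acts faithfully on $H:=H_1(T,\Q)$.

Since $\End(T)\otimes\Q$ is a division algebra, so is the subalgebra $D$ spanned by $G$. We denote by $K$ the centre of $D$, and put $[D:K]=d^2$ and $H=D^k$. The field $K$ is generated by character values, so it is totally real or CM.

For $1\neq g\in G$, the element $g-1$ is invertible in $D$. In particular, $D\otimes\R$ has no factor $M_2(\R)$: a finite subgroup of $GL_2(\R)$ acting freely outside the origin is cyclic.

\begin{lemma}\label{l quat}
A quaternion division algebra $D$ over an imaginary quadratic field $K$ is never spanned over $\Q$ by a finite subgroup $G$ of $D^*$.
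\end{lemma}

\begin{proof}
Assume the contrary. The reduced traces of the elements of $G$ generate $K$, and their reduced norms are roots of unity in $K$.

Suppose first that $K\neq\Q(i),\Q(\sqrt{-3})$. The norms are then $\pm1$. An element of norm $1$ has real trace, so some element of norm $-1$ has nonzero trace. Its eigenvalues are $\zeta$ and $-\zeta^{-1}$, and its trace is a purely imaginary integer of $K$, of modulus at most $2$. This forces $K=\Q(\sqrt{-2})$, with $\zeta$ of order $8$.

So there are three possible fields $K$. Each has no real place and a single place over $2$. By Hilbert reciprocity, it suffices to show that $D$ splits at all odd places.

Put $Z:=G\cap K$. The group $G/Z$ is a finite non-cyclic subgroup of $PGL_2(\C)$. There are two cases.

a. $G/Z$ contains a Klein four-group. Its generators lift to anticommuting elements $x,y\in G$, so $D=(x^2,y^2)_K$. Since $x^2$ and $y^2$ are units, $D$ splits at all odd places.

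b. $G/Z$ is dihedral of order $2m$, with $m\geq3$ odd. For a lift $x$ of a rotation of order $m$, the number $\mathrm{Trd}(x)^2/\mathrm{Nrd}(x)$ is real and lies in $K$, so it is rational. Hence $m=3$, and $-x/\mathrm{Trd}(x)$ is a non-central cube root of unity. Since $D$ is a division algebra, $K\neq\Q(\sqrt{-3})$. If $K=\Q(\sqrt{-2})$, then $G$ has order $12$ and no element of order $8$, which is impossible. So $K=\Q(i)$, and $D=(-3,y^2)_K$, where $y$ lifts a reflection and $y^8=1$. The residue field at $3$ is $\mathbb F_9$, in which every fourth root of unity is a square. Again $D$ splits at all odd places.
\end{proof}

\begin{proof}(of Theorem \ref{t kummer})
Claim 1. Since $H=D^k$, the dimension of $D$ divides $2n$. If $D$ is commutative of dimension $2n$, it is a cyclotomic field. Then $T$ has complex multiplication, and is projective. So the condition is necessary.

Conversely, let $D$ be as stated. Put $H:=D^k$, of dimension $2n$, and fix a $G$-stable lattice in it. The algebra $C:=\End_D(H)$ is central simple over $K$, of degree $N=kd\geq2$, and $H$ is a simple $C$-module.

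The factors of $C\otimes\R$ are of the form $M_N(\C)$, $M_{N/2}(\mathbb H)$ or $M_N(\R)$. In the last case, $N$ is even and at least $4$. Indeed, either $D=\Q$ and $N=2n$, or some element of $G$ has order greater than $2$. Such an element has no real eigenvalue on $\R^d$, so $d$ is even, and $d\neq2$ as noted above. We can thus choose $J_0\in C\otimes\R$, with $J_0^2=-1$, which is non-central in every factor.

Let $S$ be the connected subgroup of $(C\otimes\R)^*$ with Lie algebra $\mathfrak s:=[C,C]\otimes\R$. Let $\Omega$ be the $S$-conjugacy class of $J_0$. The linear span of $\Omega$ is $S$-stable and contains $[\mathfrak s,J_0]$, so it contains $\mathfrak s$.

Choose $J\in\Omega$ outside countably many strict real analytic subsets. Then every rational subspace and every rational alternating form invariant under $J$ is invariant under all of $\Omega$, hence under $\mathfrak s$. Let $T$ be the torus defined by $J$. The group $G$ acts on $T$. Since $\mathfrak s$ generates the algebra $C\otimes\R$, there is no nontrivial subtorus.

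Suppose that $T$ has a polarisation $\psi$. It is $S$-invariant. The centraliser of $J$ in $S$ thus preserves a positive definite form, and is compact. This fails if $S$ has a factor $SL_N(\C)$, or a factor $SL_N(\R)$ or $SL_{N/2}(\mathbb H)$ with $N\geq4$. In the remaining case all factors are $SL_1(\mathbb H)$, and $-J\in\Omega$. Then $\psi$ would be positive for both $J$ and $-J$. So $T$ is not projective, and is simple.

\medskip

Claim 2. If $n$ is odd, no subalgebra of $D$ has dimension divisible by $4$. Assume that $G$ is not cyclic, and take a minimal non-cyclic subgroup. It is not abelian, since $D$ is a division algebra. By \cite{MM}, it is either the quaternion group, or $\Z/p\rtimes\Z/q^b$ with $p,q$ prime and an action of order $q$.

In the first case, and in the second when $q=2$, this subgroup spans a quaternion algebra over some field. Its dimension is divisible by $4$, which is impossible. If $q$ is odd, then $b\geq2$, because a non-abelian group of order $pq$ has no representation which is free outside the origin. So $G$ has an element of order $pq$. It spans a field of degree $(p-1)(q-1)$, which is again divisible by $4$.

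Thus $G$ is cyclic, and Claim 1 gives the possible orders.

\medskip

Claim 3. Put $V:=\Lie T$. The holomorphic $2$-forms on a smooth model of $T/G$ form the space $(\Lambda^2V^*)^G$. Assume that it is spanned by a nondegenerate form. Then $V\cong V^*\cong\bar V$, so $H\otimes\C\cong V\oplus V$. Hence:
$$V\cong\bigoplus_{\sigma:K\to\C}W_\sigma^{\oplus\mu},\qquad\mu=kd/2,$$
where the $W_\sigma$ are pairwise non-isomorphic irreducible representations of dimension $d$.

Suppose that $K$ is totally real. The $W_\sigma$ are self-dual, so each isotypic component carries its own invariant symplectic form. Thus $K=\Q$. By the Brauer--Speiser theorem, $d\leq2$. If $d=1$, then $G\subset\{\pm1\}$ and $n=2$. If $d=2$, then $D\otimes\R=\mathbb H$ and $W_\sigma$ is symplectic. The invariant $2$-forms have dimension $\mu(\mu+1)/2$, so $\mu=1$ and again $n=2$.

Suppose that $K$ is a CM field. Then $W_\sigma^*=W_{\bar\sigma}$, and the invariant $2$-forms have dimension $\frac12[K:\Q]\mu^2$. So $K$ is imaginary quadratic, $kd=2$ and $n=2d$. Lemma \ref{l quat} excludes $d=2$. Thus $n=2$ in all cases.
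\end{proof}

\begin{proof}(of Corollary \ref{c simple})
We may assume that $X$ is K\"ahler. It is not uniruled, so $K_X$ is pseudoeffective (\cite{O}). It therefore has a good minimal model $Y$ (\cite{HW}, Corollary 1.2, which relies on \cite{OAI}). Since $a(Y)=0$, the class $K_Y$ is torsion.

By \cite{BGL}, a quasi-\'etale cover $Y'$ of $Y$ is a product of a torus, of irreducible Calabi--Yau varieties and of irreducible symplectic varieties. Being simple, $Y'$ has a single factor. This factor is not projective, so it is a torus or is symplectic.

In the first case $X$ is Kummer. In the second, the powers of the symplectic form $\sigma$ span all the reflexive forms of $Y'$. Since $h^{2,0}(X)>0$ by Kodaira's criterion, $\sigma$ descends to $X$, which is thus exactly irreducible bimeromorphically symplectic. The remaining assertions are Claims 2 and 3 of Theorem \ref{t kummer}.
\end{proof}

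\begin{remark}
Exactness fails without simplicity, even in algebraic dimension zero. Let $S$ be a $K3$ surface with $a(S)=0$, and let $\Z/4$ permute the factors of $S^4$ cyclically. A smooth model of the quotient is irreducible bimeromorphically symplectic, but has $h^{4,0}=2$.
\end{remark}

\section{Some questions.}

\begin{question}
Theorem \ref{t ex} realises all Chern classes after a pull-back. Which principal bundles $P\to T$ occur exactly in Theorem \ref{t main}?
\end{question}

\begin{question}
(\cite{Ca26}, \S10.) Does a simple manifold in $\cC$ have only finitely many maximal nontrivial subvarieties? This is clear for Kummer manifolds, so only the exactly irreducible symplectic case remains.
\end{question}

\end{document}
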